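# Migdal effect of neutrino-nucleus scattering at large recoil energy and the optimal sensitivity to the neutrino magnetic moment

Claude

*Autonomous unpublished manuscript*

**Abstract**

In this work we derive the neutrino-induced Migdal rate in a semiconductor at recoil energies far above the electronic excitation energy, where nearly all reactor events lie. The derivation allows an anharmonic lattice and holds to all orders in the electron-nucleus interaction. We then prove a bound on the sensitivity of neutrino-nucleus scattering to the neutrino magnetic moment. For a given nucleus and threshold it holds for every target structure, readout and neutrino spectrum, and it is asymptotically attained. For 1 kg·yr of silicon with a 5 eV threshold near a power reactor, no use of this channel can reach below $6.5\times10^{-12}\mu_B$. Migdal events obey a stronger bound, set by the electronic inertia of the struck atom. With the free-atom inertia, they cannot reach below about $5.5\times10^{-11}\mu_B$.

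## 1 Introduction

Detectors built to search for light dark matter now resolve single electron-hole pairs in silicon and germanium [1, 2]. Near a reactor, such devices are sensitive to coherent elastic neutrino-nucleus scattering (CE$\nu$NS) at very small energy transfers. This is attractive for the neutrino magnetic moment, whose cross section grows relative to that of the Standard Model (SM) as the recoil energy $E_R$ decreases.

The Migdal effect [3, 4] is the electronic excitation caused by a sudden nuclear recoil, and it can make a recoil below threshold visible. An observation with neutrons has been reported [5] and disputed [6]. For neutrinos, rates have been computed with atomic ionization probabilities [4, 7–9], and the sudden approximation has been justified in Ref. [10].

In semiconductors there are three approaches. The first treats the recoiling ion as free and its coupling to the electrons at first order [11–13]. The second uses phonons [14] or an effective theory [15, 16], derived in Ref. [15] for $E_R$ below the excitation energy $\omega$. The third expands the Born-Oppenheimer wave functions about the equilibrium positions [17, 18]. Li and Xia [19] applied the phonon description to reactor neutrinos. They projected that 1 kg·yr of silicon would constrain the magnetic moment about as well as the large xenon experiments. Solar neutrinos were later treated in Ref. [20].

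Two questions remain. Reactor events have $E_R\gg\omega$, so their rate should be derived without assuming small displacements or a free ion. It is also unknown how much sensitivity the Migdal effect, or any other inelastic process, can add to that of elastic recoils. We obtain three results.

1. At any fixed $E_R$, the prompt excitation probability is given by Eq. (2.12), up to a controlled error. The resulting rates correct both rate formulas of Ref. [19].
2. The sensitivity of neutrino-nucleus scattering to the magnetic moment obeys the bound (3.8), whose leading term cannot be improved. The bound needs no dielectric function, phonon model or quenching factor.
3. Migdal events obey the stronger bound (3.12), which depends on the crystal through one number.

Sum rules have been used to bound dark matter-electron scattering rates [21–23] and to exclude an atomic enhancement of magnetic neutrino-electron scattering [24]. Those results concern electron event rates. Here we bound the statistical significance of a nuclear signal over its irreducible SM background, which to our knowledge has not been done before.

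The rates are derived in Section 2. Section 3 contains the bounds and their values for silicon, and Section 4 summarizes the results and their limits.

## 2 Neutrino induced Migdal effect at large recoil energy

In this section we express the rate of any detector signal through one response function, and then evaluate its prompt electronic part. The target contains $N_T$ spinless nuclei of mass $M$ and charge $Z$, with Hamiltonian

$$
H=K+H_e(R),\qquad K=\sum_j\frac{P_j^2}{2M}. \tag{2.1}
$$

The index $j$ runs over all nuclear coordinates $R$. The operator $H_e(R)$ contains the remaining degrees of freedom and all interactions.

As in Ref. [19], a neutrino of energy $E$ couples at first order to the nuclear density $\rho_{\mathbf q}=\sum_I e^{i\mathbf q\cdot\mathbf R_I}$. We set the nuclear form factors to one. In the neutrino kinematics we neglect the total energy transfer $T$ against $E$ and $q$. The weak and magnetic potentials are, up to phases,

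$$
\mathcal V_{\rm SM}=\frac{G_FQ_W}{\sqrt2}\,\frac{\bar u'\gamma^0P_Lu}{2E},\qquad
\mathcal V_{\rm mag}=\frac{Ze\mu_\nu}{q^2}\,\frac{\bar u'\sigma^{0i}q_iu}{2E},
$$

where $Q_W=N-Z(1-4\sin^2\theta_W)$. The weak current satisfies $|\bar u'\gamma^0P_Lu|^2=4E^2-q^2$. The Gordon identity gives $|\bar u'\sigma^{0i}q_iu|=2E|\bar u'u|=2Eq$. With $\mu=\mu_\nu/\mu_B$ we find

$$
|\mathcal V_{\rm SM}|^2=\frac{G_F^2Q_W^2}{2}\Big(1-\frac{q^2}{4E^2}\Big),\qquad
|\mathcal V_{\rm mag}|=\frac{2\pi\alpha Z\mu}{m_eq}. \tag{2.2}
$$

The two amplitudes lead to opposite final helicities and do not interfere. The relation $d\sigma=|\mathcal V|^2dq^2/4\pi$ reproduces the standard cross sections [25],

$$
d\sigma_{\rm SM}=b\Big(1-\frac{q^2}{4E^2}\Big)dq^2,\qquad
d\sigma_{\rm mag}=b\,\frac{q_\mu^2}{q^2}\,dq^2, \tag{2.3}
$$

for $0<q<2E$, where

$$
b=\frac{G_F^2Q_W^2}{8\pi},\qquad q_\mu^2=\frac{\pi\alpha^2Z^2\mu^2}{m_e^2\,b}. \tag{2.4}
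$$

A general readout is a set of outcomes $o$ described by positive operators $\Lambda_o$ with $\sum_o\Lambda_o\le1$. An outcome may specify a charge, a heat signal, a direction or any combination of these. For a total flux $\Phi$, the golden rule gives for either interaction

$$
R(o)=N_T\Phi\,\Big\langle\int d\sigma\;p(o|\mathbf q)\Big\rangle_\nu,\qquad
p(o|\mathbf q)=\frac1{N_T}\sum_{i,T}c_i\,\langle i|\rho_{\mathbf q}^\dagger\,\Pi_{E_i+T}\,\Lambda_o\,\Pi_{E_i+T}\,\rho_{\mathbf q}|i\rangle . \tag{2.5}
$$

Here $c_i$ are thermal weights, $\Pi$ denotes the spectral projectors of $H$, and $\langle\cdots\rangle_\nu$ averages over the neutrino spectrum and the azimuth of $\mathbf q$. For $\Lambda_o=1$, the terms with given $T$ form the dynamic structure factor $\mathcal S(\mathbf q,T)$ (see Ref. [26]). The same nonnegative function $p$ appears for both interactions. It includes phonons, the Migdal effect and the ionization produced while the recoil slows down.

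We now evaluate the prompt excitation that follows a kick $e^{i\mathbf q\cdot\mathbf R_I}$. The expansion is in $M^{-1/2}$ at fixed $E_R=q^2/2M$, so the recoil velocity $\mathbf v=\mathbf q/M$ is small while $E_R/\omega$ is arbitrary.

We take a finite crystal with smoothly distributed nuclear charges, so that the $R$-derivatives of $H_e$ are bounded. We assume that the lowest eigenvalue $U(R)$ of $H_e(R)$ is bounded, nondegenerate and separated from the rest of the spectrum by a gap. Physically this concerns only the configurations reached during the electronic response time, and $H_e$ is continued smoothly with a gap outside them. The ground state $\phi(R)$ is real, so $\partial_j\phi$ is orthogonal to $\phi$ and we can define

$$
\eta_j=(H_e-U)^{-1}\partial_j\phi=-\sum_{n\ne0}|n\rangle\,\frac{\langle n|\partial_jH_e|\phi\rangle}{\omega_n^2}. \tag{2.6}
$$

The $|n\rangle$ are the exact many-electron states, with excitation energies $\omega_n(R)$. Under these assumptions $\phi$, $\eta_j$ and their derivatives are bounded.

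To a nuclear wave function $\psi(R)$ we associate the state

$$
W\psi=\phi\,\psi+i\sum_j\eta_jV_j\psi,\qquad V_j=P_j/M. \tag{2.7}
$$

This is the first-order superadiabatic state of molecular physics [27]. Its second term reduces near equilibrium to the non-adiabatic correction of Ref. [18].

Let $h=K+U$. The product rule gives

$$
H(\phi\psi)=\phi\,h\psi-i\sum_j(\partial_j\phi)V_j\psi-\frac1{2M}\sum_j(\partial_j^2\phi)\psi .
$$

The middle term is cancelled when $H_e-U$ acts on the second term of Eq. (2.7). Using $[h,V_j]=i\partial_jU/M$, we are left with the exact identity

$$
(HW-Wh)\psi=-\frac1M\sum_j\Big[\tfrac12\partial_j^2\phi+\eta_j\,\partial_jU\Big]\psi
+\sum_{j,k}\Big[(\partial_k\eta_j)V_k-\frac{i}{2M}\partial_k^2\eta_j\Big]V_j\psi . \tag{2.8}
$$

Since $\|V_kV_j\psi\|\le2\|K\psi\|/M$, the right-hand side has norm at most $(C_1\|\psi\|+C_2\|K\psi\|)/M$, with constants independent of $M$. Moreover $\|Ke^{-iht}\psi\|$ stays bounded, because $h$ is conserved and $U$ is bounded. Integrating the $s$-derivative of $e^{-iH(t-s)}We^{-ihs}\psi$ from $0$ to $t$ therefore gives

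$$
e^{-iHt}W\psi=We^{-iht}\psi+O(t/M). \tag{2.9}
$$

States of the form $W\psi$ thus describe an electronically unexcited crystal, for any potential $U$ and any fixed nuclear energy. We take the initial state to be of this form, or a thermal mixture of such states.

The kick shifts the velocity of nucleus $I$ by $\mathbf v$. With $\psi_q=e^{i\mathbf q\cdot\mathbf R_I}\psi$ we have exactly

$$
e^{i\mathbf q\cdot\mathbf R_I}W\psi=W\psi_q+\xi,\qquad \xi=-i(\mathbf v\cdot\boldsymbol\eta_I)\,\psi_q . \tag{2.10}
$$

Because $\|K\psi_q\|\le2\|K\psi\|+2E_R$, Eq. (2.9) applies to $\psi_q$. The state a time $t$ after the collision is

$$
We^{-iht}\psi_q+e^{-iHt}\xi+O(t/M). \tag{2.11}
$$

The first term is the unexcited recoiling crystal. The second is the Migdal component, of norm $O(M^{-1/2})$. Their overlap is only $O(1/M)$, since $\xi$ is orthogonal to $\phi$.

It remains to check that the Migdal component has a well-defined excitation spectrum while the nucleus moves. Let $g$ be a smooth energy window and $\xi_t=e^{-iHt}\xi$. Then

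$$
\frac{d}{dt}\langle\xi_t|g(H_e-U)|\xi_t\rangle=\sum_j{\rm Re}\,\langle V_j\xi_t|\,\partial_jg(H_e-U)\,|\xi_t\rangle .
$$

The operators $\partial_jg(H_e-U)$ are bounded, and energy conservation gives $\|V_j\xi_t\|=O(1/M)$. The right-hand side is therefore $O(M^{-3/2})$, and the spectrum can be read off at $t=0$. For cubic site symmetry, Eqs. (2.6) and (2.10) give

$$
\frac{d\mathcal P}{d\omega}=\frac{q^2}{M^2}\,\frac{J(\omega)}{\omega^4},\qquad
J(\omega)=\frac13\,\overline{\sum_{n\neq0}|\langle n|\nabla_IH_e|\phi\rangle|^2\,\delta(\omega-\omega_n)} . \tag{2.12}
$$

The bar averages over the initial nuclear positions. In any smooth energy window this probability is $O(M^{-1})$, and its error is $O(M^{-3/2})$ at fixed $E_R$ and $t$.

Equation (2.12) has the form found in Refs. [11–18], but its derivation requires neither $E_R\ll\omega$, a free ion, nor a weak ionic potential. The error constants depend on the crystal, including its size, and we do not evaluate them. Equation (2.8) indicates that the practical expansion parameter is $v/\omega\ell$, where $\ell$ is the distance over which $\eta_j$ varies. For silicon with $E_R=1$ keV, $\omega=5$ eV and $\ell=0.5$ Å, it is about 0.2.

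The mean prompt excitation energy is

$$
\int d\omega\;\omega\,\frac{d\mathcal P}{d\omega}=\frac{m_*}{M}\,E_R,\qquad
m_*=2\int d\omega\,\frac{J(\omega)}{\omega^3}=\frac23\,\overline{\langle\nabla_I\phi|\cdot\boldsymbol\eta_I\rangle}. \tag{2.13}
$$

The last expression is the on-site element of the tensor that adds the electronic inertia to the nuclear mass [28]. For an isolated atom, $\boldsymbol\eta=m_e\sum_i(\mathbf r_i-\mathbf R)\phi$. Equation (2.10) then reduces to Migdal's dipole amplitude, and the Thomas-Reiche-Kuhn sum rule gives $m_*=Zm_e$. A related energy relation for a rigid kick of the whole lattice appears in Ref. [29].

We now insert Eq. (2.12) into Eq. (2.5). As in Ref. [19], we drop the interference between different nuclei, which the Debye-Waller factor removes for $q\gtrsim100$ keV. The integrals over $0<q<2E$ give

$$
\frac{dR_{\rm SM}}{d\omega}=N_T\Phi\,\frac{G_F^2Q_W^2\langle E^4\rangle_\nu}{3\pi M^2}\,\frac{J(\omega)}{\omega^4},\qquad
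\frac{dR_{\rm mag}}{d\omega}=N_T\Phi\,\frac{4\pi\alpha^2Z^2\mu^2\langle E^2\rangle_\nu}{m_e^2M^2}\,\frac{J(\omega)}{\omega^4}. \tag{2.14}
$$

Their ratio is independent of $\omega$ and of the electronic structure:

$$
s=\frac{dR_{\rm mag}}{dR_{\rm SM}}=\frac32\,q_\mu^2\,\frac{\langle E^2\rangle_\nu}{\langle E^4\rangle_\nu}. \tag{2.15}
$$

To compare with Ref. [19], take rigid ions of charge $Z_{\rm ion}$. The Fourier components of $\nabla_IH_e$ have modulus $4\pi\alpha Z_{\rm ion}/k$. The density fluctuation spectrum per unit volume is $k^2\,{\rm Im}(-\epsilon^{-1})/4\pi^2\alpha$. Hence

$$
J(\omega)=\frac{4\alpha Z_{\rm ion}^2}{3}\int\frac{d^3k}{(2\pi)^3}\,{\rm Im}[-\epsilon^{-1}(\mathbf k,\omega)]=\frac{4\alpha Z_{\rm ion}^2}{3\Omega}\,\mathcal F(\omega), \tag{2.16}
$$

where $\mathcal F$ is the averaged loss function of Ref. [19] and $\Omega$ is the volume per atom.

Integrated up to $q=2E$, the SM formula of Ref. [19] is three times ours, because it omits the angular factor in Eq. (2.2). The magnetic potential used there exceeds Eq. (2.2) by $4E/q$. If its factor $Z^4$ is read as $Z^2Z_{\rm ion}^2$, the magnetic rate is then too large by $8\ln(2E/q_{\min})$. At $E=2$ MeV this factor runs from about 35 to 100 as the lower cutoff $q_{\min}$ goes from 50 keV to 10 eV.

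## 3 Optimal Sensitivities and Constraints

In this section we determine how well any experiment described by Eq. (2.5) can constrain $\mu_\nu$. The general bound uses neither the gap nor the expansion in $M^{-1/2}$. Its assumptions are the following.

- An event is recorded only if the target receives an energy $T\ge E_{\rm th}$. Any readout is allowed above this threshold.
- The target is invariant under time reversal and is in equilibrium at inverse temperature $\beta$. We drop $e^{-\beta E_{\rm th}}$, which can be restored by replacing $E_{\rm th}$ with $E_{\rm th}(1-e^{-\beta E_{\rm th}})$.
- Different nuclei do not interfere for $q\ge q_{\rm th}=\sqrt{2ME_{\rm th}}$, so that $\int dT\,\mathcal S=1$ there. In silicon $q_{\rm th}\simeq0.5$ MeV for $E_{\rm th}=5$ eV. We also give a version without this assumption.
- The signal is scattering on nuclei. Direct neutrino-electron scattering is a separate channel, and the bounds do not apply to it.

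Let $B_o$ and $S_o$ be the expected numbers of SM and magnetic events with outcome $o$. We use the Poisson statistic of Ref. [19], with pseudo-data equal to the SM prediction. Without nuisance parameters it is

$$
\chi^2=\sum_oD(S_o,B_o),\qquad D(S,B)=2\Big[S-B\ln\Big(1+\frac SB\Big)\Big]. \tag{3.1}
$$

This is twice the relative entropy between the two hypotheses. Additional backgrounds lower it, because $D$ decreases with $B$. Minimizing over nuisance parameters also lowers it. An upper bound on Eq. (3.1) therefore covers both cases. We define the 90% C.L. sensitivity by $\chi^2=2.71$.

We first eliminate the readout. Write $y=q^2$ and $y_m=4E^2$, and let $\mathcal E$ be the product of $N_T\Phi$ and the running time. We have $D(S,B)=Bf(S/B)$ with the convex function $f(r)=2[r-\ln(1+r)]$. For each outcome, apply Jensen's inequality with the measure $p(o|\mathbf q)\,d\sigma_{\rm SM}$, and then sum over $o$. This is the data-processing inequality [30], and it gives

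$$
\chi^2\le\mathcal E\,b\,\Big\langle\int_0^{y_m}dy\;w(\mathbf q)\,D\Big(\frac{q_\mu^2}{y},\,1-\frac{y}{y_m}\Big)\Big\rangle_\nu,\qquad w(\mathbf q)=\sum_op(o|\mathbf q). \tag{3.2}
$$

Equality holds if the outcome determines $q$ and $E$.

Next we eliminate the material. Since $H_e$ commutes with $\rho_{\mathbf q}$, we have $[\rho_{\mathbf q}^\dagger,[H,\rho_{\mathbf q}]]=N_Tq^2/M$. Together with time reversal and detailed balance, this gives the $f$-sum rule [31]

$$
\int_0^\infty dT\;T\,(1-e^{-\beta T})\,\mathcal S(\mathbf q,T)=\frac{q^2}{2M}. \tag{3.3}
$$

The threshold implies $w\le\int_{E_{\rm th}}^\infty dT\,\mathcal S$, and therefore

$$
w(\mathbf q)\le\min\big(1,\;y/q_{\rm th}^2\big). \tag{3.4}
$$

Finally we eliminate the neutrino spectrum. Some care is needed near $y=y_m$, where the SM background vanishes. Suppose that $w\le y\,\kappa(y)$ for a nonincreasing function $\kappa$, and set $d=q_\mu^2/2$. The inequality $\ln(1+r)\ge2r/(2+r)$ gives $D\le S^2/(B+S/2)$. The integrand of Eq. (3.2) is thus at most

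$$
\frac{q_\mu^4\,\kappa(y)}{y(1-y/y_m)+d}. \tag{3.5}
$$

We separate the forward and backward regions with

$$
\frac1{y(1-y/y_m)+d}\le\frac1{y+d}+\frac1{y_m-y+d}. \tag{3.6}
$$

To verify this, put $z=y(y_m-y)+y_md$. The two sides are $y_m/z$ and $(y_m+2d)/(z+d^2)$, and the inequality follows from $z\ge y_md$.

The backward term contributes no more than the forward term. Indeed,

$$
\int_0^{y_m}dy\,[\kappa(y)-\kappa(y_m-y)]\Big[\frac1{y+d}-\frac1{y_m-y+d}\Big]\ge0,
$$

because the two brackets never have opposite signs. It follows that

$$
\chi^2\le2\,\mathcal E\,b\,q_\mu^4\,\Big\langle\int_0^{y_m}\frac{\kappa(y)\,dy}{y+d}\Big\rangle_\nu . \tag{3.7}
$$

By Eq. (3.4) we may take $\kappa=\min(1/y,\,1/q_{\rm th}^2)$. The range $y<q_{\rm th}^2$ contributes at most $q_{\rm th}^{-2}\ln(1+q_{\rm th}^2/d)$ to the integral, and the rest contributes at most $q_{\rm th}^{-2}$. This proves our main result,

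$$
\boxed{\;\chi^2\le2B_0\,a^2\Big[1+\ln\Big(1+\frac2a\Big)\Big],\qquad a=\frac{q_\mu^2}{q_{\rm th}^2},\qquad B_0=\mathcal E\,b\,q_{\rm th}^2 .\;} \tag{3.8}
$$

The source enters only through its total flux. Up to the logarithm, the best attainable $\mu_\nu$ scales as $(E_{\rm th}/\mathcal E)^{1/4}$. At fixed detector mass, $B_0a^2\propto Z^4/(Q_W^2M^2)$, which among nuclei with $N\ge Z$ is largest for $N=Z$, as in $^{28}$Si.

For $E\gg q_{\rm th}$ the bound can be sharpened. The backward term in Eq. (3.6) then contributes $O(E^{-2}\ln E)$. With $u=y/q_{\rm th}^2$, Eqs. (3.2) and (3.4) give in this limit

$$
\frac{\chi^2}{B_0}\le\int_0^\infty du\,\min(1,u)\,f(a/u)=(1+2a)\ln(1+a)-a+a^2\ln\Big(1+\frac1a\Big). \tag{3.9}
$$

For small $a$ this equals $a^2[\ln(1/a)+3/2+O(a)]$. In the same limit, a perfect calorimeter that sees only elastic recoils has

$$
\frac{\chi^2_{\rm el}}{B_0}=\int_1^\infty du\,f(a/u)=2[(1+a)\ln(1+a)-a]\simeq a^2 . \tag{3.10}
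$$

All inelastic processes together can therefore raise $\chi^2$ only by a logarithmic factor.

This factor can be attained in principle. Consider a dilute gas in which each nucleus is bound harmonically, with frequency $E_{\rm th}$, to a much heavier inert partner. A kick excites the bond with probability $w=1-e^{-u}$. Measuring the momentum of the excited pair gives $\mathbf q$, and its component along the beam, $q^2/2E$, gives $E$. Equation (3.2) is then an equality. Since $\int_0^\infty du\,[\min(1,u)-1+e^{-u}]/u^2$ equals Euler's constant $\gamma_E$, we obtain for $E\gg q_{\rm th}$

$$
\frac{\chi^2_{\rm osc}}{B_0}=a^2\Big[\ln\frac1a+\frac32-\gamma_E+o(1)\Big],\qquad a\to0 . \tag{3.11}
$$

This matches the leading term of Eq. (3.9).

The extra factor of two in Eq. (3.8) is also needed. Expose the same target to a monochromatic beam with $y_m=q_{\rm th}^2/\ln(1/a)$, so that $w\simeq y/q_{\rm th}^2$ throughout. Outside end regions of width $O(q_\mu^2)$, the integrand of Eq. (3.2) is $q_\mu^4/[q_{\rm th}^2\,y(1-y/y_m)]$ to leading order. Each end of the range yields $\ln(y_m/q_\mu^2)$, so $\chi^2=2B_0a^2\ln(1/a)\,[1+o(1)]$. The ratio of the two sides of Eq. (3.8) thus tends to one.

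The Migdal effect is far from this optimum. For prompt excitations with $\omega\ge E_{\rm th}$, Eq. (2.13) gives $w\le(m_*/M)\,y/q_{\rm th}^2$. We take $\kappa=m_*/(Mq_{\rm th}^2)$ in Eq. (3.7) and use the concavity of the logarithm. At the order of Eq. (2.12),

$$
\boxed{\;\chi^2_{\rm Migdal}\le2\,\frac{m_*}{M}\,B_0\,a^2\,\ln\Big(1+\frac{8\langle E^2\rangle_\nu}{q_\mu^2}\Big).\;} \tag{3.12}
$$

This holds for any selection of these events, even if $\mathbf q$ is measured perfectly. Because $D$ is subadditive, it also bounds what they add to any other event sample. With $m_*/M$ replaced by one, the same formula follows from Eq. (3.3) alone. It then holds for all events, without the assumption on interference between nuclei.

A second limit does not involve $m_*$. If only the Migdal spectrum in $\omega$ is measured, Eq. (2.15) shows that the magnetic moment rescales it by $1+s$. A normalization shift of $-s/(1+s)$ cancels the signal. With a normalization uncertainty $\sigma$, at any exposure,

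$$
\chi^2\le\frac{s^2}{(1+s)^2\sigma^2}. \tag{3.13}
$$

We evaluate these formulas for the setup of Ref. [19], a silicon detector 30 m from a 4.6 GW core. We take $^{28}$Si, $Q_W=13.36$, $\Phi=8\times10^{12}\,{\rm cm^{-2}s^{-1}}$, $E_{\rm th}=5$ eV and an exposure of 1 kg·yr. With $\mu_{11}=\mu_\nu/(10^{-11}\mu_B)$,

$$
q_\mu^2=0.0130\,\mu_{11}^2\ {\rm MeV^2},\qquad a=0.0499\,\mu_{11}^2,\qquad B_0=532 . \tag{3.14}
$$

For the Migdal entries we adopt the representative reactor values $\langle E^2\rangle_\nu=3\ {\rm MeV^2}$ and $\langle E^4\rangle_\nu=36\ {\rm MeV^4}$. We use the free-atom value $m_*=14\,m_e$ as a benchmark. Table 1 lists the solutions of $\chi^2=2.71$.

| Case | Equation | Sensitivity in $10^{-11}\mu_B$ |
|---|---|---|
| Any detector, any spectrum | (3.8) | $\ge0.65$ |
| Any detector, $E\gg q_{\rm th}$ | (3.9) | $\ge0.80$ |
| Oscillator target, $E\gg q_{\rm th}$ | (3.11) | $\simeq0.83$ |
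| Elastic calorimeter, $E\gg q_{\rm th}$ | (3.10) | $\simeq1.2$ |
| Migdal events, ideal readout, $m_*=14\,m_e$ | (3.12) | $\gtrsim5.5$ |
| Migdal spectrum, $\sigma=5\%$, any exposure | (3.13) | $\gtrsim7.4$ |

*Table 1. Sensitivities at 90% C.L. from neutrino-nucleus scattering.*

For energetic neutrinos, the best possible sensitivity is fixed to within about 4%. It improves on an ideal elastic measurement by at most a factor of 1.5. At $\mu_\nu=1.2\times10^{-11}\mu_B$, Migdal events above 5 eV add at most about 0.01 to $\chi^2$.

The xenon results with which Ref. [19] compares its projection lie at $(1\text{–}3)\times10^{-11}\mu_B$ [32, 33]. By Eq. (3.12), reaching even $3\times10^{-11}\mu_B$ with Migdal events would require $m_*\gtrsim120\,m_e$. Reaching $2\times10^{-11}\mu_B$ would require $m_*\gtrsim530\,m_e$, for an atom with 14 electrons.

The same inputs show why large recoil energies had to be treated. From Eqs. (2.3) and (2.12), the fraction of SM Migdal events with $E_R<E_c$ is at most $3M^2E_c^2/(4\langle E^4\rangle_\nu)$. This is $4\times10^{-4}$ for $E_c=5$ eV and about 0.14 for $E_c=100$ eV. Most Migdal events therefore accompany recoils that are themselves known to ionize silicon [34]. Equation (3.8) includes this ionization without modelling it.

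## 4 Conclusion

We have derived the neutrino-induced Migdal probability at any fixed recoil energy, for a general gapped crystal and to all orders in the electron-nucleus interaction. The resulting SM rate is one third of that given by the phonon-mediated formula of Ref. [19], and the magnetic rate is smaller by $8\ln(2E/q_{\min})$. We have also bounded the sensitivity of neutrino-nucleus scattering to the magnetic moment for an arbitrary detector, and given a target that attains the bound asymptotically. Inelastic processes can improve on elastic recoils only by the fourth root of a logarithm. The Migdal contribution to $\chi^2$ is further suppressed by $m_*/M$.

The Migdal results hold at leading order in the recoil velocity. We have not computed $m_*$ for crystalline silicon. It follows from a calculated loss function through Eqs. (2.13) and (2.16), and it enters the sensitivity roughly as $m_*^{-1/4}$. The general bound (3.8) depends on neither of these points. At a given flux and exposure, going beyond it requires a lower threshold or a different channel, such as neutrino-electron scattering.
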